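\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{conjecture}{Conjecture}
\newtheorem{defi}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cp}{\mathbin{\square}}

\title{Decomposition of hypercubes into paths and cycles of every admissible length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $P_k$-decomposition (resp.\ $C_k$-decomposition) of a graph is a partition of its edge set into paths (resp.\ cycles) with $k$ edges. Erde (2014) conjectured that, for even $n$, the hypercube $Q_n$ admits a $P_k$-decomposition whenever $k$ divides $n2^{n-1}$ and $k<2^n$. In 2021, Axenovich, Offner, and Tompkins verified this for $k\le 2^n/n$. We prove the conjecture. We also show that, for even $n$, the hypercube $Q_n$ admits a $C_k$-decomposition if and only if $k$ is an even divisor of $n2^{n-1}$ with $4\le k\le 2^n$, and we prove the analogues of both results for hypercubes of odd dimension with a perfect matching removed.

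\smallskip
\noindent\textbf{keywords:} Decomposition, Path, Cycle, Hypercube, Cartesian product.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider only finite simple graphs. A family of subgraphs of a graph $G$ is a \emph{decomposition} of $G$ if each edge of $G$ lies in exactly one of its members, and it is an \emph{$H$-decomposition} if all its members are copies of $H$. We write $P_k$ and $C_k$ for the path and the cycle with $k$ edges. The \emph{hypercube} $Q_n$ is the graph on $\{0,1\}^n$ in which two vertices are adjacent when they differ in exactly one coordinate. It is bipartite and $n$-regular, and has $n2^{n-1}$ edges.

In 1955, Ringel~\cite{Ri} decomposed $Q_n$ into Hamilton cycles when $n\ge2$ is a power of~$2$. The extension to every even $n$ follows from a theorem of Aubert and Schneider~\cite{AS}, and is stated explicitly in~\cite{ABS}.

\begin{theorem}[see Alspach--Bermond--Sotteau, 1990]\label{thm:ham}
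If $n\ge2$ is even, then $Q_n$ admits a decomposition into Hamilton cycles. If $n\ge3$ is odd, then $Q_n$ admits a decomposition into Hamilton cycles and one perfect matching.
\end{theorem}

For odd $n$, Anick and Ramras~\cite{AR} and Erde~\cite{Er} proved that $Q_n$ admits a $P_k$-decomposition if and only if $k$ divides $n2^{n-1}$ and $k\le n$. The bound $k\le n$ arises because a path must end at each vertex of odd degree. For even $n$ this obstruction disappears, and Erde~\cite{Er} proposed the following.

\begin{conjecture}[Erde, 2014]\label{conj:erde}
If $n$ is even, $k$ divides $n2^{n-1}$, and $k<2^n$, then $Q_n$ admits a $P_k$-decomposition.
\end{conjecture}

Erde verified Conjecture~\ref{conj:erde} for $k=t2^{n/t-1}$, where $t$ is an odd divisor of $n$. Later progress came from cutting cycles into paths. For even $n\ge4$, Horak, \v{S}ir\'a\v{n}, and Wallis~\cite{HSW} had shown that $Q_n$ admits a $C_n$-decomposition, and Tapadia, Waphare, and Borse~\cite{TWB} extended this to the lengths $2^un$ with $2^u\le n$. In 2021, Axenovich, Offner, and Tompkins~\cite{AOT} obtained, for each odd divisor $t$ of $n$, a range of cycle lengths $t2^u$ that reaches at least $2^{n+1}/n$. They deduced Conjecture~\ref{conj:erde} for $k\le 2^n/n$, which is the best general bound we know of. They left open which longer cycles decompose $Q_n$, for instance whether $Q_{14}$ admits a $C_{7\cdot2^{11}}$-decomposition. They also pointed out that paths of length greater than $2^{n-1}$, such as $P_{48}$ in $Q_6$, cannot be obtained by cutting cycles evenly. For cycles whose length is a power of $2$, the answer is known in the following strong form~\cite{GO} (see also~\cite{EV}).

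\begin{theorem}[Gibson--Offner, 2024]\label{thm:pow}
If $n$ is even and $2\le u\le n$, then $Q_n$ admits a decomposition into spanning $2$-regular subgraphs in which every component is a cycle of length $2^u$.
\end{theorem}

We settle both problems. For even $n$, we prove that $Q_n$ admits a $C_k$-decomposition precisely when $k$ is an even divisor of $n2^{n-1}$ with $4\le k\le2^n$ (Theorem~\ref{thm:cycles}), and we prove Conjecture~\ref{conj:erde} (Theorem~\ref{thm:paths}). For odd $n$, we obtain the corresponding results for $Q_n$ minus a perfect matching (Theorem~\ref{thm:odd}). Theorems~\ref{thm:ham} and~\ref{thm:pow} are the only earlier results used in these proofs, and Conjecture~\ref{conj:erde} requires only the former.

Our strategy comes from the work of Botler and Hoffmann~\cite{BH} on regular graphs that contain Cayley graphs. They use commuting classes of edges to write down a decomposition into trails of the right length, and then exchange end edges between trails until all of them are paths. In our setting, the commuting classes are the two factors of a Cartesian product, the initial trails are cycles, and one exchange opens two cycles at once. The way our trails wind through a product goes back to the decompositions of tori of Ringel~\cite{Ri} and Kotzig~\cite{Ko}, and Lemma~\ref{lem:lift} with a single label is essentially the $2$-wiggle decomposition of a subdivided torus from~\cite{AOT}. The new point is that one cycle of the first graph can collect edges from many $2$-factors of the second. It takes them in consecutive pairs of steps that cancel, so these $2$-factors need not be related to each other in any way.

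\bigskip\noindent
\textbf{Notation.}
We put $[r]=\{1,\dots,r\}$ and write $\Z_h$ for the integers modulo $h$. A \emph{$C_\ell$-factorization} of a graph is a decomposition into spanning subgraphs, called its \emph{factors}, whose components are cycles of length $\ell$. Thus a $C_\ell$-factorization of $Q_{2d}$ has $d$ factors. If the cycles are spanning, we speak of a \emph{Hamilton decomposition}. The \emph{Cartesian product} $G\cp H$ has vertex set $V(G)\times V(H)$ and two kinds of edges. For $xx'\in E(G)$ and $y\in V(H)$, it has the \emph{horizontal} edge $(x,y)(x',y)$, which lies \emph{over} $xx'$. For $x\in V(G)$ and $yy'\in E(H)$, it has the \emph{vertical} edge $(x,y)(x,y')$, which lies \emph{over} $x$. Note that $Q_a\cp Q_b=Q_{a+b}$.

\section{Cartesian products of graphs with cycle factorizations}\label{sec:products}

Throughout this section, $H$ is a bipartite graph with bipartition $(Y_0,Y_1)$ and with a $C_m$-factorization $\{D_\lambda\colon\lambda\in\Lambda\}$, and $\rho$ is either $1$ or $m/2$.

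\begin{defi}\label{def:marking}
A \emph{marking} of a cycle $Z$ is a nonempty matching of $Z$ in which each edge has a label from $\Lambda$. These edges and their ends are called \emph{marked}, and a marked vertex inherits the label of its marked edge. The \emph{lift} of $Z$ is the subgraph of $Z\cp H$ formed by all the horizontal edges together with, for each marked vertex $x$ of label $\lambda$, the vertical edges $(x,y)(x,y')$ with $yy'\in E(D_\lambda)$.
\end{defi}

All our constructions rest on the next lemma.

\begin{lemma}\label{lem:lift}
Let $Z$ be a cycle of length $\ell$ with a marking, and let $S$ be its set of marked vertices. Then the lift of $Z$ admits a decomposition $\A_0\cup\A_1$ into cycles of length $\rho(\ell+|S|)$ such that the following hold for $p\in\{0,1\}$.
\begin{enumerate}[(a)]
\item\label{lift:cover} The cycles of $\A_p$ are vertex-disjoint, and the set of vertices that they cover is $\big(S\times V(H)\big)\cup\big(V(Z)\times Y_p\big)$;
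\item\label{lift:count} Each $A\in\A_p$ has exactly $\rho$ edges over each edge of $Z$ and over each vertex of $S$, and the vertical edges of $A$ form a matching that covers the vertices of $A$ in $S\times V(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient every cycle of every $D_\lambda$, and let $\sigma_\lambda$ be the permutation of $V(H)$ that sends each vertex to its successor in $D_\lambda$. Note that $\sigma_\lambda$ interchanges $Y_0$ and $Y_1$. Write $Z=x_1x_2\cdots x_\ell x_1$ so that $x_1x_2$ is marked, say with label $\mu$, and put $x_{\ell+1}=x_1$. Then $x_\ell x_1$ is not marked.

We define permutations $\pi_1,\dots,\pi_\ell$ of $V(H)$. If $x_s$ is not marked, then $\pi_s$ is the identity. If $x_sx_{s+1}$ is marked with label $\lambda$, then $\pi_s=\sigma_\lambda$ and $\pi_{s+1}=\sigma_\lambda^{-1}$. There is one exception: when $\rho=m/2$, we put $\pi_2=\sigma_\mu$ instead of $\sigma_\mu^{-1}$. Let $\pi=\pi_\ell\circ\dots\circ\pi_1$. Apart from the exception, the two permutations of each marked edge cancel. Hence $\pi$ is the identity if $\rho=1$, and $\pi=\sigma_\mu^2$ if $\rho=m/2$. In both cases, every orbit of $\pi$ has size $\rho$ and is contained in $Y_0$ or in $Y_1$.

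Given $y\in V(H)$, put $y_0=y$ and $y_s=\pi_s(y_{s-1})$ for $s\in[\ell]$. Let $T_y$ be the walk that starts at $(x_1,y_0)$ and does the following for $s=1,\dots,\ell$. If $x_s$ is marked, it takes the vertical edge from $(x_s,y_{s-1})$ to $(x_s,y_s)$; otherwise $y_s=y_{s-1}$ and it stays where it is. Then it takes the horizontal edge from $(x_s,y_s)$ to $(x_{s+1},y_s)$ (see Figure~\ref{fig:lift}). Thus $T_y$ has $\ell+|S|$ edges and ends at $(x_1,\pi(y))$.

For each $s$, the map $y\mapsto y_s$ is a bijection of $V(H)$. Therefore, the walks $T_y$ together use each horizontal edge exactly once. If $x_s$ is marked with label $\lambda$, then the pairs $\{z,\pi_s(z)\}$ with $z\in V(H)$ list each edge of $D_\lambda$ once, so the walks also use each vertical edge of the lift exactly once. For each orbit $O$ of $\pi$, the walks $T_y$ with $y\in O$ concatenate into a closed trail of length $\rho(\ell+|S|)$. These closed trails decompose the lift. Let $\A_p$ consist of those for which $O\subseteq Y_p$.

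Fix $p$ and $s$, and let $y$ run over $Y_p$. Then $y_{s-1}$ runs once over one of the classes $Y_0,Y_1$. If $x_s$ is not marked, then an even number of $x_1,\dots,x_{s-1}$ are marked, so this class is $Y_p$. In this case, the trails of $\A_p$ visit each vertex of $\{x_s\}\times Y_p$ once and no other vertex of $\{x_s\}\times V(H)$. If $x_s$ is marked, then $y_s$ runs once over the other class. In this case, the trails of $\A_p$ visit each vertex of $\{x_s\}\times V(H)$ once, and each visit uses one vertical edge and one horizontal edge. It follows that the members of $\A_p$ are cycles that satisfy~\eqref{lift:cover}. Since each of them consists of $\rho$ walks $T_y$, they also satisfy~\eqref{lift:count}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.3cm,y=0.8cm]
\draw[line width=1.5pt,blue] (1,0)--(1,1)--(2,1)--(2,2)--(4,2)--(4,3)--(5,3)--(5,2)--(7,2);
\draw[line width=1.5pt,red,dashed] (1,1)--(1,2)--(2,2)--(2,3)--(4,3)--(4,4)--(5,4)--(5,3)--(7,3);
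\foreach \x in {1,...,7}{\foreach \y in {0,...,4}{\fill (\x,\y) circle (2pt);}}
\foreach \x in {1,...,6}{\node at (\x,-0.7) {$x_{\x}$};}
\node at (7,-0.7) {$x_1$};
\node[left] at (0.8,0) {$y$};
\node[left] at (0.8,1) {$\sigma_\mu(y)$};
\foreach \y in {2,3,4}{\node[left] at (0.8,\y) {$\sigma_\mu^{\y}(y)$};}
\end{tikzpicture}
\caption{The walks $T_y$ (solid) and $T_{\sigma_\mu(y)}$ (dashed) in the proof of Lemma~\ref{lem:lift}, when $\ell=6$, $\rho=m/2$, and the edges $x_1x_2$ and $x_4x_5$ are marked with label~$\mu$.}
\label{fig:lift}
\end{figure}

Now suppose that a graph $G$ is decomposed into cycles, each with a marking. We call these markings \emph{complete} if, for every $x\in V(G)$ and every $\lambda\in\Lambda$, exactly one of the cycles has $x$ as a marked vertex of label $\lambda$. In this case every edge of $G\cp H$ belongs to exactly one lift, and hence Lemma~\ref{lem:lift} yields a decomposition of $G\cp H$ into cycles. The following property allows us to give all these cycles the same length.

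\begin{defi}\label{def:balanced}
A $C_\ell$-factorization of a graph $G$ is \emph{$h$-balanced} with respect to a partition $\{W_c\colon c\in\Z_h\}$ of $V(G)$ if each of its cycles $Z$ has a perfect matching $M_Z$ with exactly $\ell/(2h)$ edges inside $W_c$ for every $c\in\Z_h$. It is \emph{$h$-balanced} if such a partition exists.
\end{defi}

Since $M_Z$ has $\ell/2$ edges, none of them joins two different parts. We apply Lemma~\ref{lem:lift} in two ways. In the first, every vertex is marked, and the outcome is a balanced factorization.

\begin{lemma}\label{lem:double}
Let $\ell$ be even, and let $G$ be a graph with a $C_\ell$-factorization $\{F_\lambda\colon\lambda\in\Lambda\}$. Let $\{X_c\colon c\in\Z_h\}$ be a partition of $V(G)$ such that each cycle of this factorization has $\ell/h$ vertices in each part. Then $G\cp H$ admits a $C_{2\rho\ell}$-factorization $\{F_\lambda^p\colon\lambda\in\Lambda,\ p\in\{0,1\}\}$ that is $h$-balanced with respect to $\{X_c\times V(H)\colon c\in\Z_h\}$. Moreover, $F_\lambda^p$ has an edge over every edge of $F_\lambda$.
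\end{lemma}

\begin{proof}
In each cycle of $F_\lambda$, mark a perfect matching with label $\lambda$. Every vertex of $G$ lies in exactly one cycle of $F_\lambda$, so these markings are complete. Apply Lemma~\ref{lem:lift} to every cycle $Z$, with $S=V(Z)$. The resulting cycles have length $2\rho\ell$ and decompose $G\cp H$. Let $F_\lambda^p$ be the union of the families $\A_p$ obtained from the cycles of $F_\lambda$. By Lemma~\ref{lem:lift}\eqref{lift:cover}, $F_\lambda^p$ is a spanning $2$-regular subgraph of $G\cp H$, and by Lemma~\ref{lem:lift}\eqref{lift:count}, it has an edge over every edge of $F_\lambda$.

Let $A$ be a cycle obtained from $Z$. By Lemma~\ref{lem:lift}\eqref{lift:count}, the vertical edges of $A$ form a perfect matching of $A$ with $\rho$ edges over each vertex of $Z$. This matching has $\rho\ell/h=2\rho\ell/(2h)$ edges inside each set $X_c\times V(H)$, as required.
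\end{proof}

In the second application, we start from a balanced factorization and mark a fraction $j/h$ of each cycle. This is how lengths other than powers of $2$ appear.

\begin{proposition}\label{prop:product}
Let $h>j\ge1$ and $r\ge1$ be integers, and suppose that $|\Lambda|=jr$. Let $G$ be a graph with a $C_\ell$-factorization $\{F_{a,b}\colon a\in\Z_h,\ b\in[r]\}$ that is $h$-balanced with respect to $\{W_c\colon c\in\Z_h\}$. Then $G\cp H$ admits a $C_k$-decomposition with
\[
k=\frac{\rho\ell\,(h+j)}{h}.
\]
Suppose, in addition, that the factorizations of $G$ and $H$ are Hamilton decompositions and that $\rho=m/2$. For $a\in\Z_h$, put $S_a=W_{-a}\cup W_{1-a}\cup\dots\cup W_{j-1-a}$. Then the decomposition consists of cycles $A_{a,b}^p$, with $a\in\Z_h$, $b\in[r]$, and $p\in\{0,1\}$, for which the following hold.
\begin{enumerate}[(a)]
\item\label{prod:vertices} $V(A_{a,b}^p)=\big(S_a\times V(H)\big)\cup\big(V(G)\times Y_p\big)$;
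\item\label{prod:horizontal} If $x\notin S_a$, $xx'\in E(F_{a,b})$, and $y\in Y_p$, then $(x,y)(x',y)$ is an edge of $A_{a,b}^p$;
\item\label{prod:vertical} Every vertex of $S_a\times V(H)$ is incident with a vertical edge of $A_{a,b}^p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\Lambda=\{0,\dots,j-1\}\times[r]$. For each cycle $Z$ of $F_{a,b}$ and each $e\in\{0,\dots,j-1\}$, mark the edges of $M_Z$ inside $W_{e-a}$ with label $(e,b)$. The set of marked vertices of $Z$ is then $V(Z)\cap S_a$, and it has size $j\ell/h$. A vertex $x\in W_c$ is marked with label $(e,b)$ in the cycle of $F_{e-c,b}$ that contains $x$, and in no other cycle. Hence the markings are complete, and Lemma~\ref{lem:lift} gives a decomposition of $G\cp H$ into cycles of length $\rho(\ell+j\ell/h)=k$.

Under the additional hypotheses, $F_{a,b}$ is a single cycle and $\rho=|Y_0|=|Y_1|$. Thus, by Lemma~\ref{lem:lift}, the family $\A_p$ obtained from $F_{a,b}$ consists of a single cycle $A_{a,b}^p$, and this cycle satisfies~\eqref{prod:vertices} and~\eqref{prod:vertical}. In the situation of~\eqref{prod:horizontal}, the vertex $(x,y)$ belongs to $A_{a,b}^p$ and has degree $2$ in the lift of $F_{a,b}$. So $A_{a,b}^p$ contains both edges of the lift at $(x,y)$, one of which is $(x,y)(x',y)$.
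\end{proof}

\section{Hypercubes}\label{sec:cubes}

The proofs of our main results have three steps. We first iterate Lemma~\ref{lem:double} to find balanced factorizations of hypercubes (Lemma~\ref{lem:balanced}). Next, one application of Proposition~\ref{prop:product} produces every admissible cycle length (Theorem~\ref{thm:cycles}). Finally, we arrange the longest of these cycles in pairs and turn each pair into two paths by exchanging edges (Proposition~\ref{prop:longest}).

We use the following parameters. Let $n\ge2$, and let $k\le2^n$ be a divisor of $\lfloor n/2\rfloor2^n$. This last number is $|E(Q_n)|$ if $n$ is even, and it is the number of edges left in $Q_n$ after the removal of a perfect matching if $n$ is odd. Write $k=t2^u$ with $t$ odd. Then $\lfloor n/2\rfloor=tr$ for some integer $r\ge1$. If $t\ge3$, let $h$ be the power of $2$ with $h<t<2h$, and put
\begin{equation}\label{eq:parameters}
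j=t-h\qquad\text{and}\qquad K=\frac{t\,2^n}{2h}.
\end{equation}
Then $h\ge2$ and $1\le j<h$. Moreover, $2^{n-1}<K<2^n$, so $K$ is the largest number of the form $t2^v$ that does not exceed $2^n$. In particular, $k$ divides $K$.

\subsection{Cycle decompositions}

\begin{lemma}\label{lem:balanced}
Let $r\ge1$, and let $h\ge1$ and $\ell$ be powers of $2$ with $\max\{4,2h\}\le\ell\le2^{2hr}$. Then $Q_{2hr}$ admits an $h$-balanced $C_\ell$-factorization.
\end{lemma}

\begin{proof}
We use induction on $h$. A factorization into even cycles is always $1$-balanced, so the case $h=1$ is Theorem~\ref{thm:pow}.

Suppose that $h=2$ and $\ell=4$. For $i\in[2r]$, the edges in directions $2i-1$ and $2i$ form a factor of $Q_{4r}$ whose components are $4$-cycles. For such a cycle $Z$, let $M_Z$ consist of its two edges in direction $2i-1$. For $c\in\Z_2$, let $W_c$ be the set of vertices whose coordinates of even index have sum $c$ modulo $2$. Then $M_Z$ has one edge inside $W_0$ and one inside $W_1$, as desired.

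In all the remaining cases we have $h\ge2$ and $2\max\{4,h\}\le\ell\le2^{2hr}$. Hence we can write $\ell=2\rho\ell'$, where $\rho$ and $\ell'$ are powers of $2$ with
\[
\max\{4,h\}\le\ell'\le2^{hr}\qquad\text{and}\qquad 1\le\rho\le2^{hr-1}.
\]
By induction, $G=Q_{hr}$ admits an $(h/2)$-balanced $C_{\ell'}$-factorization. Split each of the $h/2$ parts of the corresponding partition into two sets, according to the bipartition of $G$. For each cycle $Z$, the matching $M_Z$ has $\ell'/h$ edges inside each part, and each of these edges has one end in each of the two sets. So we obtain a partition of $V(G)$ into $h$ sets, each containing $\ell'/h$ vertices of every cycle. By Theorem~\ref{thm:pow}, $H=Q_{hr}$ admits a $C_m$-factorization with $m=\max\{4,2\rho\}$, and we have $\rho\in\{1,m/2\}$. Both factorizations have $hr/2$ factors. By Lemma~\ref{lem:double}, $G\cp H=Q_{2hr}$ admits an $h$-balanced $C_\ell$-factorization.
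\end{proof}

We can now determine the cycles that decompose a hypercube.

\begin{theorem}\label{thm:cycles}
Let $n\ge2$ be even. Then $Q_n$ admits a $C_k$-decomposition if and only if $k$ is even, $4\le k\le2^n$, and $k$ divides $n2^{n-1}$.
\end{theorem}

\begin{proof}
The conditions are necessary because $Q_n$ is bipartite and has $2^n$ vertices and $n2^{n-1}$ edges. Suppose that they hold, and write $k=t2^u$ and $n=2tr$ with $t$ odd. If $t=1$, then we apply Theorem~\ref{thm:pow}. Otherwise, let $h$, $j$, and $K$ be as in~\eqref{eq:parameters}. Since $k$ is even and divides $K$, we have
\[
2\le2^u\le\frac{2^n}{2h}=\frac{2^{2hr}}{h}\cdot2^{2jr-1}.
\]
Thus we can write $2^u=\rho\ell/h$, where $\ell$ and $\rho$ are powers of $2$ with $2h\le\ell\le2^{2hr}$ and $1\le\rho\le2^{2jr-1}$. By Lemma~\ref{lem:balanced}, $G=Q_{2hr}$ admits an $h$-balanced $C_\ell$-factorization, which has $hr$ factors. By Theorem~\ref{thm:pow}, $H=Q_{2jr}$ admits a $C_m$-factorization with $m=\max\{4,2\rho\}$, which has $jr$ factors. By Proposition~\ref{prop:product}, $G\cp H=Q_n$ admits a decomposition into cycles of length $\rho\ell(h+j)/h=2^ut=k$.
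\end{proof}

For example, the $C_{7\cdot2^{11}}$-decomposition of $Q_{14}$ arises from $Q_8\cp Q_6$ with $h=4$, $j=3$, $r=1$, $\ell=2^8$, and $\rho=2^5$.

\subsection{Path decompositions}

We open cycles by means of the following exchange, which is a simple instance of the exchanges of end edges in~\cite{BH}.

\begin{lemma}\label{lem:exchange}
Let $A$ and $A'$ be edge-disjoint cycles of length $k$ with a common vertex $w$. Suppose that there are edges $ww'\in E(A)$ and $ww''\in E(A')$ such that $w'\notin V(A')$ and $w''\notin V(A)$. Then $A\cup A'$ admits a $P_k$-decomposition.
\end{lemma}

\begin{proof}
The path $A-ww'$ has length $k-1$, ends at $w$, and avoids $w''$. Hence $A-ww'+ww''$ is a path of length $k$. By symmetry, so is $A'-ww''+ww'$.
\end{proof}

To apply Lemma~\ref{lem:exchange} to all the cycles of Proposition~\ref{prop:product}, we choose the balanced partition with a little more care.

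\begin{proposition}\label{prop:longest}
Let $h$ be a power of $2$, and let $j$ and $r$ be integers with $1\le j<h$ and $r\ge1$. Let $H$ be a bipartite graph that admits a decomposition into $jr$ Hamilton cycles, and put
\[
K=\frac{h+j}{2h}\,2^{2hr}\,|V(H)|.
\]
Then $Q_{2hr}\cp H$ admits both a $C_K$-decomposition and a $P_K$-decomposition.
\end{proposition}

\begin{proof}
Put $G'=Q_{hr}$ and $G=G'\cp G'=Q_{2hr}$. Since $h$ is even, it makes sense to speak of the even elements of $\Z_h$. By Theorem~\ref{thm:ham}, $G'$ admits a decomposition into $hr/2$ Hamilton cycles, which we denote by $B_{a,b}$, where $a\in\Z_h$ is even and $b\in[r]$.

Choose an edge $u_{a,b}v_{a,b}$ in each $B_{a,b}$ so that the chosen edges are pairwise disjoint. This can be done greedily: each cycle has $2^{hr}$ edges, and at most $4(hr/2-1)<2^{hr}$ of them meet an edge chosen earlier. Next, choose a partition $\{X_c\colon c\in\Z_h\}$ of $V(G')$ into sets of size $2^{hr}/h$ such that
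\[
u_{a,b}\in X_{-a-1}\qquad\text{and}\qquad v_{a,b}\in X_{j-1-a}
\]
for all even $a$ and all $b$. Such a partition exists because these conditions place at most $2r\le2^{hr}/h$ vertices in each set.

Apply Lemma~\ref{lem:double} with $G'$ as both graphs, with their Hamilton decompositions, and with $\rho=2^{hr-1}$. We obtain a Hamilton decomposition of $G$ that is $h$-balanced with respect to the sets $W_c=X_c\times V(G')$. For each even $a$ and each $b$, denote the two Hamilton cycles obtained from $B_{a,b}$ by $F_{a,b}$ and $F_{a+1,b}$. Now apply Proposition~\ref{prop:product} to $G$ and $H$ with $\rho=|V(H)|/2$. It gives a $C_K$-decomposition of $G\cp H$ into cycles $A_{a,b}^p$. We split these cycles into the pairs
\[
A=A_{a,b}^{p}\quad\text{and}\quad A'=A_{a+1,b}^{1-p},\qquad\text{where $a\in\Z_h$ is even, $b\in[r]$, and $p\in\{0,1\}$}.
\]
It remains to show that Lemma~\ref{lem:exchange} applies to each pair.

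By Lemma~\ref{lem:double}, $F_{a,b}$ has an edge over $u_{a,b}v_{a,b}$. So it has an edge $xx'$ with $x\in W_{-a-1}$ and $x'\in W_{j-1-a}$. Recall that
\[
S_a=W_{-a}\cup\dots\cup W_{j-1-a}\qquad\text{and}\qquad S_{a+1}=W_{-a-1}\cup\dots\cup W_{j-2-a}.
\]
Since $j<h$, we have $x\notin S_a$, $x\in S_{a+1}$, and $x'\notin S_{a+1}$. Pick $y\in Y_p$, where $(Y_0,Y_1)$ is the bipartition of $H$, and put $w=(x,y)$ and $w'=(x',y)$.

Since $x\notin S_a$, Proposition~\ref{prop:product}\eqref{prod:horizontal} gives $ww'\in E(A)$. Since $x'\notin S_{a+1}$ and $y\notin Y_{1-p}$, Proposition~\ref{prop:product}\eqref{prod:vertices} gives $w'\notin V(A')$. Since $x\in S_{a+1}$, Proposition~\ref{prop:product}\eqref{prod:vertical} shows that $A'$ has a vertical edge $ww''$. Here $w''=(x,y'')$, where $y''$ is a neighbor of $y$ in $H$, and hence $y''\notin Y_p$. As $x\notin S_a$, Proposition~\ref{prop:product}\eqref{prod:vertices} gives $w''\notin V(A)$. By Lemma~\ref{lem:exchange}, $A\cup A'$ admits a $P_K$-decomposition, and the proof is complete.
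\end{proof}

Conjecture~\ref{conj:erde} now follows.

\begin{theorem}\label{thm:paths}
Let $n\ge2$ be even. Then $Q_n$ admits a $P_k$-decomposition if and only if $k<2^n$ and $k$ divides $n2^{n-1}$.
\end{theorem}

\begin{proof}
The conditions are clearly necessary. Suppose that they hold, and write $k=t2^u$ and $n=2tr$ with $t$ odd. If $t=1$, then $k$ is a proper divisor of $2^n$, and we cut the Hamilton cycles of Theorem~\ref{thm:ham} into paths of length $k$. Otherwise, let $h$, $j$, and $K$ be as in~\eqref{eq:parameters}. By Theorem~\ref{thm:ham}, we may apply Proposition~\ref{prop:longest} with $H=Q_{2jr}$. This gives a $P_K$-decomposition of $Q_{2hr}\cp Q_{2jr}=Q_n$. Since $k$ divides $K$, each of its paths can be cut into paths of length $k$.
\end{proof}

Together with the result for odd $n$ in~\cite{AR,Er}, this gives the answer in every dimension.

\begin{corollary}
Let $n$ and $k$ be positive integers. Then $Q_n$ admits a $P_k$-decomposition if and only if $k$ divides $n2^{n-1}$ and either $n$ is even and $k<2^n$, or $n$ is odd and $k\le n$.
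\end{corollary}

For odd $n$, the parity obstruction vanishes once a perfect matching is removed, and our construction again reaches every admissible length.

\begin{theorem}\label{thm:odd}
Let $n\ge3$ be odd, and let $k\le2^n$ be a divisor of $(n-1)2^{n-1}$.
\begin{enumerate}[(a)]
\item\label{odd:paths} If $k<2^n$, then $Q_n$ has a perfect matching $I$ such that $Q_n-I$ admits a $P_k$-decomposition.
\item\label{odd:cycles} If $k\ge4$ is even, then $Q_n$ has a perfect matching $I$ such that $Q_n-I$ admits a $C_k$-decomposition.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $k=t2^u$ and $n=2tr+1$ with $t$ odd. If $t=1$, then Theorem~\ref{thm:ham} gives~\eqref{odd:paths}, and also~\eqref{odd:cycles} for $k=2^n$. Suppose that $t\ge3$, and let $h$, $j$, and $K$ be as in~\eqref{eq:parameters}. By Theorem~\ref{thm:ham}, $Q_{2jr+1}$ has a perfect matching $I'$ such that $H=Q_{2jr+1}-I'$ admits a decomposition into $jr$ Hamilton cycles. The copies of $I'$ form a perfect matching $I$ of $Q_n=Q_{2hr}\cp Q_{2jr+1}$, and $Q_n-I=Q_{2hr}\cp H$. Since $k$ divides $K$, Proposition~\ref{prop:longest} gives~\eqref{odd:paths}, and also~\eqref{odd:cycles} for $k=K$.

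In the remaining cases of~\eqref{odd:cycles} we have $k\le2^{n-1}$, and hence $k$ divides $tr2^{n-1}=|E(Q_{n-1})|$. Let $I$ be the set of edges in the last direction. Then $Q_n-I$ consists of two copies of $Q_{n-1}$, and each of them admits a $C_k$-decomposition by Theorem~\ref{thm:cycles}.
\end{proof}

\section{Conclusion and future works}\label{sec:conclusion}

We have proved Conjecture~\ref{conj:erde} and determined all the cycles that decompose a hypercube. For even $n$, the evident conditions on size, order, and parity are the only obstructions to either kind of decomposition.

Two extensions seem natural. The first concerns paths of different lengths. Bryant~\cite{Br} proved that a complete graph can be decomposed into paths of arbitrary prescribed lengths whenever the obvious necessary conditions hold. One may ask whether, for even $n$, the hypercube $Q_n$ can be decomposed into paths of any prescribed lengths that are smaller than $2^n$ and sum to $n2^{n-1}$. Our method does not answer this, since all the cycles that Lemma~\ref{lem:lift} produces from one lift have the same length.

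The second concerns other host graphs. Since $Q_{2d}$ is the Cartesian product of $d$ copies of $C_4$, it is natural to ask whether the product of $d$ copies of $C_m$ admits a $P_k$-decomposition whenever $k$ divides $dm^d$ and $k<m^d$. The results of Section~\ref{sec:products} are not specific to hypercubes, but they rely on the bipartition of $H$. For odd $m$, one would need a version of Lemma~\ref{lem:lift} in which the bipartition is replaced by a homomorphism onto a cycle.

\begin{thebibliography}{99}

\bibitem{ABS}
B.~Alspach, J.-C. Bermond, and D.~Sotteau.
\newblock Decomposition into cycles I: Hamilton decompositions.
\newblock In {\em Cycles and Rays}, pages 9--18. Kluwer, Dordrecht, 1990.

\bibitem{AR}
D.~Anick and M.~Ramras.
\newblock Edge decompositions of hypercubes by paths.
\newblock {\em Australas. J. Combin.}, 61(3):210--226, 2015.

\bibitem{AS}
J.~Aubert and B.~Schneider.
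\newblock D\'ecomposition de la somme cart\'esienne d'un cycle et de l'union de deux cycles hamiltoniens en cycles hamiltoniens.
\newblock {\em Discrete Math.}, 38:7--16, 1982.

\bibitem{AOT}
M.~Axenovich, D.~Offner, and C.~Tompkins.
\newblock Long path and cycle decompositions of even hypercubes.
\newblock {\em European J. Combin.}, 95:103320, 2021.

\bibitem{BH}
F.~Botler and L.~Hoffmann.
\newblock Decomposition of $(2k+1)$-regular graphs containing special spanning $2k$-regular Cayley graphs into paths of length $2k+1$.
\newblock arXiv preprint, December 2020.

\bibitem{Br}
D.~Bryant.
\newblock Packing paths in complete graphs.
\newblock {\em J. Combin. Theory Ser. B}, 100:206--215, 2010.

\bibitem{EV}
S.~El-Zanati and C.~Vanden Eynden.
\newblock Cycle factorizations of cycle products.
\newblock {\em Discrete Math.}, 189:267--275, 1998.

\bibitem{Er}
J.~Erde.
\newblock Decomposing the cube into paths.
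\newblock {\em Discrete Math.}, 336:41--45, 2014. arXiv:1310.6776.

\bibitem{GO}
S.~Gibson and D.~Offner.
\newblock Decompositions of even hypercubes into cycles whose length is a power of 2.
\newblock {\em Involve}, 17(2):233--247, 2024. arXiv:2107.07450.

\bibitem{HSW}
P.~Horak, J.~\v{S}ir\'a\v{n}, and W.~Wallis.
\newblock Decomposing cubes.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 61:119--128, 1996.

\bibitem{Ko}
A.~Kotzig.
\newblock Every Cartesian product of two circuits is decomposable into two Hamiltonian circuits.
\newblock Rapport 233, Centre de Recherches Math\'ematiques, Montr\'eal, 1973.

\bibitem{Ri}
G.~Ringel.
\newblock \"Uber drei kombinatorische Probleme am $n$-dimensionalen W\"urfel und W\"urfelgitter.
\newblock {\em Abh. Math. Sem. Univ. Hamburg}, 20:10--19, 1955.

\bibitem{TWB}
S.~A. Tapadia, B.~N. Waphare, and Y.~M. Borse.
\newblock Decompositions of $n$-cube into $2^mn$-cycles.
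\newblock arXiv:1804.01243, 2018.

\end{thebibliography}

\end{document}
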